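# A Characterization of the Graph Languages of Weak Asynchronous Models of Distributed Computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distributed automata model networks of identical finite-state devices that decide a property of their own communication graph. Esparza and Reiter sorted them into seven classes, four of which accept by stable consensus. The power of these four has been determined for most properties that depend only on the node labels. We study arbitrary graph properties. On all connected graphs, each of the four classes has exactly the power of a class of centralized programs that manipulate sets of nodes. On every graph class of bounded degeneracy, such as the planar graphs, weakly fair automata decide a property if and only if it can be decided from the quotient of the network in space linear in the number of nodes of the quotient. Symmetry and total memory are thus their only limitations there. On the same graphs, strong fairness can replace the counting ability of weakly fair automata, so the four classes form a strict chain.

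## 1 Introduction

Networks of cells, molecules, or very small robots are often modeled as graphs whose nodes have no identities, run the same finite-state machine, and observe only their neighbors [2, 11]. Esparza and Reiter [12] introduced *distributed automata* to compare such models, and found that three choices affect what a network can decide about itself:

- *Detection.* A node sees which states occur among its neighbors (d), or counts them up to a fixed bound (D).
- *Acceptance.* The nodes halt with an answer (a), or eventually agree on one without knowing when (A).
- *Fairness.* The scheduler activates every node infinitely often (f), or produces every finite activation pattern infinitely often (F).

They obtained seven classes and ended with two problems. The first is to describe the graph languages of each class. The second is whether strong fairness can replace counting, and in particular whether DAf is contained in dAF. They proved this containment for graphs of bounded degree and conjectured that it fails in general.

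Czerner, Guttenberg, Helfrich, and Esparza [10] solved the first problem for properties of the multiset of labels, except for DAf on graphs of bounded degree. Principato, Esparza, and Czerner [15] simulated Turing machines on particular path-like graphs. General graphs are harder. A deterministic anonymous network cannot elect a leader or observe that a subcomputation has ended, and a node has no room for a name that would distinguish it from the nodes that behave differently.

We prove three results on the classes dAf, DAf, dAF, and DAF.

1. **All graphs** (Theorem 3). The four classes coincide with four kinds of centralized programs whose variables hold sets of nodes. Counting corresponds to graded modalities, and strong fairness to nondeterministic choice. The programs can test whether a set is empty anywhere in the graph, so loops and subroutines are available even in dAf.
2. **Sparse graphs** (Theorem 6). Merging the nodes that a machine cannot tell apart gives a quotient with some number $m$ of nodes. A weakly fair automaton depends only on this quotient and has $O(m)$ bits of usable memory. On graphs of bounded degeneracy these two restrictions are the only ones. This covers graphs of bounded degree, planar graphs, and every proper minor-closed class.
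3. **Counting and fairness** (Theorem 11). On graphs of bounded degeneracy, DAf is contained in dAF. The conjecture of [12] remains open for dense graphs.

Several ingredients come from earlier work. Quotients are the classical obstacle to anonymous computation [1, 5]. Our simulation combines synchronizers [4], echo waves [8], and the idea of restarting with fewer leaders, used in [10] for majority under a degree bound. Its reset waves resemble those of the randomized leader election in [17]. Our programs are a monadic, modal version of Chandra's while language [7]. The logics in [13, 16] describe related automata on digraphs and have no global test, and [6] evaluates nested fixed points using unbounded counters and a global halting condition. Otto [14] captured bisimulation-invariant polynomial time by defining an order on the quotient. His construction stores relations on pairs of nodes, whereas we have constantly many bits per node. To work within that bound, we recover a search stack from marks, as in [3], and encode edges of sparse graphs by node colors, in the spirit of [9].

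Section 2 gives the definitions, Sections 3 to 5 prove the three results, and Section 6 derives consequences. Proofs that are sketched in the main text are given in full in the Appendix.

## 2 Automata, quotients, and programs

Graphs are finite, undirected, and connected, have at least two nodes, and carry a labeling $\lambda\colon V\to\Lambda$ over a finite alphabet. We write $\Gamma(v)$ for the set of neighbors of $v$, and $\Gamma(X)$ for the set of nodes with a neighbor in $X$. To *cap* a number at $\beta$ is to take its minimum with $\beta$.

A graph is *$d$-degenerate* if every nonempty set $S$ of nodes contains a node with at most $d$ neighbors in $S$. In that case $S$ spans at most $d|S|$ edges, and the graph has a proper coloring with $d+1$ colors. Elsewhere in the paper, colorings need not be proper.

### 2.1 Distributed automata

A *machine* with *counting bound* $\beta\ge1$ has a finite set $Q$ of states, an initial state for each label, disjoint sets of accepting and rejecting states, and a transition function $\delta(q,P)$. Here $P$ gives the number of neighbors in each state, capped at $\beta$. The machine is *non-counting* if $\beta=1$. In each step, a scheduler selects a set of nodes, which apply $\delta$ simultaneously.

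A configuration is accepting (rejecting) if all its states are. A run is accepting (rejecting) if all but finitely many of its configurations are. A run is *weakly fair* if every node is selected infinitely often, and *strongly fair* if every finite sequence of selections occurs infinitely often as a contiguous block. A machine is a *weakly* or *strongly fair automaton* if, on each graph, its fair runs all accept or all reject. Its language is the set of accepted graphs.

We use two facts from [12].

- **(F1)** The *synchronous run*, which always selects all nodes, is weakly fair. Conversely, if the synchronous run of a machine accepts or rejects on every graph, then some weakly fair automaton with the same counting bound gives the same answers [12, Theorem 5].
- **(F2)** If a configuration occurs infinitely often in a strongly fair run, then so does every configuration reachable from it [12, Lemma 2].

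The following terms apply to any finite, possibly nondeterministic, transition system with an initial configuration. A configuration is *stably accepting* if all configurations reachable from it, itself included, are accepting. The system *accepts* if every reachable configuration can reach a stably accepting one. Rejection is defined in the same way. For a deterministic system, this is acceptance or rejection by its only run.

**Lemma 1.** *All strongly fair runs of a machine on $G$ accept if and only if its transition system on $G$, with arbitrary selections, accepts. The same holds for rejection.*

*Proof.* Suppose that all fair runs accept. Any finite run extends to a fair one, and by (F2) a configuration that occurs infinitely often in the extension is stably accepting. Conversely, if the system accepts, then by (F2) every fair run visits a stably accepting configuration. ∎

### 2.2 Quotients

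Fix $\beta$. A set $X$ is *uniform toward* a set $Y$ if $|\Gamma(v)\cap Y|$, capped at $\beta$, is the same for all $v\in X$. A partition of $V$ is *$\beta$-stable* if each block carries a single label and is uniform toward every block. Repeatedly splitting the partition by labels yields the coarsest $\beta$-stable partition, whose blocks we call *$\beta$-classes*.

A *presentation* of the quotient $G/\beta$ lists the $m$ classes in some order, with their labels and the $m\times m$ matrix of capped neighbor counts. For $\beta=1$ this is the bisimulation quotient. If $\beta$ is at least the maximum degree, it is the quotient computed by color refinement, also called the minimum base [5].

### 2.3 Set programs

A *program* with counting bound $\beta$ has finitely many *registers*, which hold subsets of $V$ and are initially empty, and an output flag, initially *no*. It is a finite list of instructions of four kinds:

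- $X:=t$, where $t$ is the set of nodes with a given label, the union of two registers, the complement of a register, or $\Diamond_kY=\{v:|\Gamma(v)\cap Y|\ge k\}$ for a register $Y$ and some $1\le k\le\beta$;
- **if** $X\neq\emptyset$ **goto** $\ell$;
- **output** *yes* or **output** *no*;
- **choose** $X$, which assigns an arbitrary subset of $V$ to $X$.

After its last instruction, a program idles forever. It is *deterministic* if it does not use **choose**. A configuration is accepting if the flag is *yes*, and rejecting otherwise. A program *recognizes* $L$ if it accepts all graphs in $L$ and rejects all others, in the sense of Section 2.1.

We freely use loops and non-recursive subroutines. A coloring with a fixed number of colors is stored in a fixed number of registers.

**Lemma 2.** *Let a $\beta$-stable partition be given. In the synchronous run of a machine with counting bound $\beta$, every configuration is constant on its blocks. In the run of a deterministic program with counting bound $\beta$, every register always holds a union of blocks.*

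*Proof.* A capped sum is determined by its capped summands. So every block is uniform toward every union of blocks, and both claims follow by induction on time. ∎

## 3 Global tests can always be simulated

**Theorem 3.** *For every $\beta\ge1$:*

1. *Weakly fair automata with counting bound $\beta$ recognize the same languages as deterministic programs with counting bound $\beta$.*
2. *Strongly fair automata with counting bound $\beta$ recognize the same languages as programs with counting bound $\beta$.*

To simulate programs, we use an intermediate model. In a *machine with coins*, all nodes move in every step, and the transition function takes an additional bit. The set of nodes receiving the bit 1, called the *coin set*, is chosen nondeterministically.

**Lemma 4.** *If a machine with coins accepts or rejects every graph, then a strongly fair automaton with the same counting bound gives the same answers.*

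*Proof sketch.* Run the machine under a synchronizer, and give a node the coin 1 if none of its neighbors has moved ahead of it. The scheduler can produce any nonempty coin set in this way, and any coin set is the intersection of two nonempty ones. The activity flags of [12, Theorem 6] work similarly. ∎

**Local form of a program.** Let every node hold a *local state* consisting of its label, a copy of the program counter and the output flag, and its own bit of each register. Let $\mathit{hit}(x)$ be 1 if the counter in the local state $x$ points to a test and the node belongs to the tested register, and 0 otherwise. One step of the program then has the form
$$x'(v)=f\bigl(x(v),P_v,b,z(v)\bigr).$$
Here $P_v$ is the capped multiset of neighboring local states, $z(v)$ is the coin used by **choose**, and $b=\bigvee_{w\in V}\mathit{hit}(x(w))$. Only $b$ is not available locally. We let $f$ be defined on all arguments, even if neighbors disagree on the program counter.

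**Epochs.** The simulation proceeds in epochs $0,1,2,\dots$. A node enters an epoch either as a *root* or as a non-root. On entry it records the time and restarts the program from its initial local state $x_0(v)$. At time 0, all nodes enter epoch 0 as roots. If two neighbors enter an epoch at different times, the earlier one is a *parent* of the later one, which is its *child*. A node may have several parents.

**Rounds.** An epoch consists of rounds $r=0,1,2,\dots$, each with an *up phase* followed by a *down phase*. In the up phase, $v$ computes
$$u_r(v)=\mathit{hit}(x_r(v))\ \vee\bigvee_{w\text{ child of }v}u_r(w),$$
$$a_r(v)=\bigl[r\ge1\text{ and }b_{r-1}(w)\ne b_{r-1}(v)\text{ for some }w\in\Gamma(v)\bigr]\ \vee\bigvee_{w\text{ child of }v}a_r(w).$$
In the down phase, it computes
$$b_r(v)=\begin{cases}u_r(v)&\text{if $v$ is a root,}\\ \bigvee_{w\text{ parent of }v}b_r(w)&\text{otherwise,}\end{cases}$$
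$$x_{r+1}(v)=f\bigl(x_r(v),P_{r,v},b_r(v),z_r(v)\bigr).$$
Here $P_{r,v}$ is the capped multiset of the values $x_r(w)$ for $w\in\Gamma(v)$, and $z_r(v)$ is the coin that $v$ receives when it executes this phase. Intuitively, each root answers the test for its own region, and $a_r$ reports that two regions have disagreed.

A node's next phase is *enabled* if all its neighbors have completed the preceding phase (if there is one) and, in addition, the next phase itself has been completed by all its children (for an up phase) or all its parents (for a down phase). There is one exception. A root that computes $a_r=1$ is *alarmed*, and its down phase of round $r$ is never enabled.

**Rules.** In each step, a node $v$ in epoch $e$ follows the first applicable rule.

- **(R1)** If a neighbor is in epoch $e+1$, enter epoch $e+1$ as a non-root.
- **(R2)** If a neighbor is in epoch $e-1$, wait.
- **(R3)** If $v$ is a root alarmed in round $r$ and $b_{r-1}(v)=1$, enter epoch $e+1$ as a root.
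- **(R4)** Execute the next phase if it is enabled, and wait otherwise.

A node accepts or rejects according to the output flag of its latest local state.

**Lemma 5.** *These rules define a finite-state machine with coins that has the same counting bound as the program. If the program accepts (rejects) $G$, so does the machine. If the program is deterministic, the machine ignores its coins.*

*Proof sketch.* Neighbors differ by at most one in epoch, entry time, and phase count, so residues suffice. If all roots obtain the same bit, it is the correct global bit. The first disagreement in an epoch alarms a root that obtained 1 and a root that obtained 0. The former causes a new epoch, and the latter is not a root in it. Hence there is a last epoch, and in it the simulation is exact. ∎

*Proof of Theorem 3.* A program is turned into an automaton by Lemma 5, followed by (F1) in the deterministic case and by Lemma 4 otherwise.

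Conversely, a program can store a configuration of an automaton with one register $X_q$ per state. The next configuration is given by Boolean combinations of the sets $X_q$ and $\Diamond_kX_q$. The program computes steps forever, and after each one it outputs whether the configuration is accepting. For weak fairness it follows the synchronous run and is correct by (F1). For strong fairness it chooses each selection and is correct by Lemma 1. ∎

## 4 Weak fairness captures linear space on sparse graphs

**Theorem 6.** *Let $d,\beta\ge1$, let $\mathcal C$ be any class of $d$-degenerate graphs, and let $L$ be a graph language. The following are equivalent.*

1. *Some weakly fair automaton with counting bound $\beta$ agrees with $L$ on $\mathcal C$.*
2. *Some deterministic Turing machine, given any presentation of $G/\beta$ for $G\in\mathcal C$ on a read-only tape, decides whether $G\in L$ in work space $O(m)$, where $m$ is the number of $\beta$-classes of $G$.*

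The case $\beta=1$ characterizes dAf, and the union over all $\beta$ characterizes DAf.

The main task is to enumerate the $\beta$-classes. Ordinary partition refinement stores the name of a class at each node, which takes about $\log m$ bits. We instead search the unknown quotient depth-first. The search treats a set as a single class until it finds evidence to the contrary, and then backtracks. It stores only its stack and the set of finished nodes.

### 4.1 Storing a stack

**Lemma 7.** *Let $H$ be a $d$-degenerate graph, and let $t$ be an injective partial map that sends nodes to neighbors. There is a coloring $\kappa$ with $8d+1$ colors such that, for every $z$ in the domain of $t$, the only neighbor of $z$ with color $\kappa(t(z))$ is $t(z)$.*

*Proof.* Form an auxiliary graph by joining each $t(z)$ to all other neighbors of $z$. Let $I$ be a nonempty set of nodes. Each auxiliary edge inside $I$ arises from an ordered pair $(z,x)$ of adjacent nodes of $I\cup t^{-1}(I)$. This set has at most $2|I|$ nodes, so there are at most $4d|I|$ such pairs. The auxiliary graph is therefore $8d$-degenerate, and any proper coloring of it with $8d+1$ colors will do. ∎

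A *chain* is a sequence $X_1,\dots,X_h$ of disjoint nonempty sets that are pairwise uniform toward each other and satisfy $X_{i+1}\subseteq\Gamma(X_i)$. A *code* for the chain consists of its union $S$, the sets $X_1$ and $X_h$, and two colorings $\kappa,\pi$ with $8d+1$ colors. Both colorings must be constant on each $X_i$, and for $i<h$ they must satisfy
$$X_{i+1}=\{v\in\Gamma(X_i)\cap(S\setminus X_i):\kappa(v)=\pi(X_i)\}.\tag{1}$$

**Lemma 8.** *In a $d$-degenerate graph, every chain has a code.*

*Proof.* Let $H$ be the graph on $\{1,\dots,h\}$ that joins $i\ne j$ if an edge connects $X_i$ and $X_j$. By uniformity, every node of $X_i$ then has a neighbor in $X_j$, and vice versa.

For a nonempty set $I$ of indices, some node of $\bigcup_{i\in I}X_i$ has at most $d$ neighbors in this union. Its index has at most $d$ neighbors in $I$, so $H$ is $d$-degenerate. Apply Lemma 7 with $t(i)=i+1$, and put $\pi(X_i)=\kappa(X_{i+1})$. ∎

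A deterministic program can use a code as a stack.

- *Scanning.* Equation (1) produces $X_1,\dots,X_h$ in order.
- *Truncating.* A code for a prefix is obtained by shrinking $S$ and updating the last set.
- *Pushing.* Suppose that $X_1,\dots,X_h,Y$ is a chain. The program can scan it using the old code and the register $Y$. It runs through all pairs $(\kappa',\pi')$ that are constant on these $h+1$ sets, treating their values as the digits of a counter, and checks (1) for each pair by another scan. It keeps the first pair that passes. If none does, it *aborts*. By Lemma 8, this cannot happen on a $d$-degenerate graph.

### 4.2 Enumerating the classes

The procedure Explore maintains a stack $X_1,\dots,X_h$, a set $D$ of finished nodes, and a candidate $Y$. Let $U$ always denote the set of nodes that are neither on the stack nor in $D$. Initially $h=0$, $D=\emptyset$, and $Y=V$. Each iteration executes the first applicable step.

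1. If $Y=\emptyset$, pop $X_h$ and add its nodes to $D$. Stop if the stack is now empty. Otherwise let $Y$ be the set of nodes of $U$ with a neighbor in the new top set.
2. If $Y$ carries two labels, or is not uniform toward one of $X_1,\dots,X_h,Y$, replace $Y$ by a nonempty proper subset.
3. If some $X_j$ is not uniform toward $Y$, take the least such $j$ and replace $Y$ by a nonempty proper subset of $X_j$. Restore the stack and $D$ to their values just before $X_j$ was pushed.
4. Otherwise push $Y$, and then replace $Y$ by $\Gamma(Y)\cap U$.

The subsets in steps 2 and 3 are obtained by intersecting with the first label set, or set of the form $\Diamond_kZ$, that witnesses the violation.

**Lemma 9.** *Explore can be implemented by a deterministic program with counting bound $\beta$. It terminates or aborts on every graph, and does not abort on $d$-degenerate graphs. If it does not abort, every $\beta$-class is the value of $Y$ at the start of some iteration.*

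*Proof sketch.* No edge ever joins $D$ to $U$. So a new set needs to be compared only with the sets on the stack, and the nodes to be restored in step 3 can be found by flooding from $X_j$. A lexicographic measure proves termination. At the end, the sets whose pushes were not undone form a $\beta$-stable partition, which by Lemma 2 is the coarsest one. ∎

**Lemma 10.** *A deterministic program with counting bound $\beta$ either aborts, which it does not do on $d$-degenerate graphs, or enumerates the $\beta$-classes in a reproducible order $C_1,\dots,C_m$.*

*Proof.* Let $F$ be a nonempty union of classes. Run Explore, and at the start of each iteration replace $F$ by $F\cap Y$ if this intersection is nonempty. Call the result $\mathit{sel}(F)$. It is a nonempty union of classes by Lemma 2. By Lemma 9, it is contained in or disjoint from each class, so it is a single class. Put $C_{i+1}=\mathit{sel}(V\setminus(C_1\cup\dots\cup C_i))$. ∎

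*Proof of Theorem 6.* Assume (1). By Lemma 2, a configuration of the synchronous run is given by one state per class, and its successor can be computed from the presentation. After $|Q|^m$ steps the run is in its periodic part, where the configurations are all accepting or all rejecting. Two configurations and a step counter take $O(m)$ bits.

Assume (2), with space bound $cm$. We give a deterministic program and apply Theorem 3.

Represent a position $i$ by the set $C_1\cup\dots\cup C_i$. Lemma 10 allows the program to increment a position, and to decrement it by enumerating again from the start. Store $c$ work cells on each class, as a coloring. The work head is a position together with a bounded offset. The input head is a pair of positions $(i,j)$ together with a bounded offset, and the corresponding matrix entry is the largest $k\le\beta$ with $C_i\subseteq\Diamond_kC_j$, or 0 if there is none. Labels are read in the same way.

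The program outputs *yes* and stops if the Turing machine accepts. If the Turing machine rejects, exceeds its space, or runs forever, or if Explore aborts, the flag stays *no*. So the program accepts or rejects every graph, and it agrees with $L$ on $\mathcal C$. ∎

## 5 Strong fairness replaces counting on sparse graphs

**Theorem 11.** *For every $d\geq1$ and every language $L$ in DAf, the set of $d$-degenerate graphs in $L$ is recognized by a dAF-automaton.*

The bounded-degree simulation of [12] gives all neighbors of a node different colors. With unbounded degrees this is impossible. We show that a bounded coloring can still make enough neighbors distinguishable, provided that they are compared by their entire view of the colored graph.

Let $M$ be the machine of a DAf-automaton for $L$, with counting bound $\beta$. For a coloring $c$ of $G$, the *$c$-classes* are the 1-classes of $G$ under the labeling $(\lambda,c)$.

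The *$c$-run* of $M$ is defined like the synchronous run, except that a node counts the $c$-classes in state $q$ that contain one of its neighbors, instead of its neighbors in state $q$. By induction, each configuration of the $c$-run is constant on $c$-classes, so this is well defined. The class count never exceeds the neighbor count.

Call $c$ *faithful* if the two counts, capped at $\beta$, agree for all nodes and states at all times of the $c$-run. The $c$-run is then the synchronous run.

**Lemma 12.** *Every $d$-degenerate graph has a faithful coloring with $K=\beta(8d+1)(8d+2)$ colors.*

*Proof sketch.* Take a depth-first spanning tree. Using Lemma 7, encode one tallest child of every inner node. This makes heights and the parent relation visible to bisimulation. Then number the siblings of each type cyclically from 1 to $\beta$. If a node has two neighbors in the same $c$-class, some number has been repeated, so all $\beta$ numbers are in use. This yields $\beta$ neighbors in different $c$-classes that $M$ treats alike. ∎

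*Proof of Theorem 11.* By Theorem 3, it suffices to give a non-counting program. It branches nondeterministically by choosing a set and testing it for emptiness.

The program can compute a step of a $c$-run. It enumerates the $c$-classes by Lemma 10, applied with counting bound 1 and labeling $(\lambda,c)$, while every node keeps a capped counter for each state of $M$. If the enumeration aborts, the program outputs *no* and stops.

It also has a *density test*. The test chooses a nonempty set $S$. Then, a nondeterministic number of times, it chooses a coloring with $d+1$ colors and marks the nodes that see all these colors on their neighbors in $S$. It succeeds if all nodes of $S$ are marked. Success is possible exactly when $G$ is not $d$-degenerate.

The program is as follows.

1. Choose a coloring $c$ with $K$ colors. Start two copies of the $c$-run, called *main* and *audit*.
2. Repeat forever:
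   - (a) Run the density test. If it succeeds, output *no* and stop.
   - (b) Advance the main copy by one step, and output whether its configuration is accepting.
   - (c) Nondeterministically either reset the audit copy to time 0 or advance it by one step.
   - (d) Choose a coloring with $\beta$ colors. Go to 1 if, in the audit copy, some node sees more different colors on its neighbors in some state $q$ than its class count for $q$.

If $G$ is not $d$-degenerate, then from every reachable configuration the program can stop with output *no*. So it rejects.

Let $G$ be $d$-degenerate. Then the density test never succeeds, and the enumeration never aborts. If $c$ is faithful, the jump in (d) is never taken. If $c$ is not faithful, the jump can be reached from anywhere in the loop: reset the audit copy, advance it to a time when the counts differ, and give suitable neighbors distinct colors.

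By Lemma 12, every reachable configuration can therefore reach the loop with a faithful coloring. That loop is never left, and its main copy follows the synchronous run of $M$. After sufficiently many iterations, the output is permanently the answer of $M$. ∎

## 6 Expressive power

Theorem 3 makes nested fixed points of any alternation depth available to finite-state devices.

**Corollary 13.** *For every sentence $\varphi$ of the graded modal $\mu$-calculus with the global modality, the graphs in which all nodes satisfy $\varphi$ form a language in DAf. If $\varphi$ uses no counting, the language is in dAf.*

*Proof.* Use one register per subformula and one loop per fixed-point operator. Global modalities and the convergence of an iteration are emptiness tests. ∎

The next result describes DAf on graphs of bounded degree, the case left open in [10], for all graph properties.

**Corollary 14.** *On graphs of maximum degree $\Delta$, DAf-automata decide exactly the properties that can be decided from the minimum base in space linear in its number of nodes.*

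*Proof.* These graphs are $\Delta$-degenerate, and $G/\beta$ is the minimum base for all $\beta\ge\Delta$. Raising the counting bound of an automaton loses no power. Apply Theorem 6. ∎

If no two nodes of a graph are bisimilar, a presentation of its quotient is just its labeled adjacency matrix. On graphs of bounded degeneracy with this property, even dAf-automata decide everything that is decidable in space $O(|V|)$, including 3-colorability and Hamiltonicity.

**Corollary 15.** *For every $d\ge2$, the classes restricted to $d$-degenerate graphs satisfy*
$$\mathrm{dAf}\subsetneq\mathrm{DAf}\subsetneq\mathrm{dAF}\subsetneq\mathrm{DAF}.$$

*Proof.* The middle inclusion is Theorem 11, and the other two are immediate. For strictness we use [12, Propositions 13 to 18], whose lower bounds need only trees and cycles. The stars are recognizable in DAf, but a dAf-automaton gives the same answer on all unlabeled graphs. The triangle labeled $0,1,2$ is recognizable in dAF, but a DAf-automaton cannot distinguish it from the hexagon that covers it. The stars with an even number of leaves are recognizable in DAF, but no dAF-automaton separates them from the other stars. ∎

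## 7 Conclusions

We have characterized the graph languages of the four stable-consensus classes by set programs. On graphs of bounded degeneracy, we have identified the two weakly fair classes with linear space on the quotient, and shown that all four classes are linearly ordered.

Two questions remain for dense graphs. We do not know whether Theorem 6 holds without a degeneracy bound. We also do not know whether DAf is contained in dAF on all graphs, although by Theorem 11 any separation must use graphs of unbounded degeneracy. In both cases the missing piece is a replacement for Lemma 7.

We have not treated the halting classes, and our results concern expressiveness only. The constructions of Sections 4 and 5 may take at least exponential time, and it would be interesting to know whether the classes of a sparse network can be enumerated in polynomial time with constant memory per node.

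## References

1. D. Angluin. Local and global properties in networks of processors. *STOC*, 1980.
2. D. Angluin, J. Aspnes, M. Chan, M. J. Fischer, H. Jiang, and R. Peralta. Stably computable properties of network graphs. *DCOSS*, 2005.
3. T. Asano et al. Depth-first search using $O(n)$ bits. *ISAAC*, 2014.
4. B. Awerbuch. Complexity of network synchronization. *J. ACM* 32(4), 1985.
5. P. Boldi and S. Vigna. Fibrations of graphs. *Discrete Math.* 243, 2002.
6. J. Bollen, J. Van den Bussche, S. Vansummeren, and J. Virtema. Halting recurrent GNNs and the graded $\mu$-calculus. arXiv:2505.11050, 2025.
7. A. K. Chandra. Programming primitives for database languages. *POPL*, 1981.
8. E. J. H. Chang. Echo algorithms: depth parallel operations on general graphs. *IEEE Trans. Software Eng.* 8(4), 1982.
9. B. Courcelle. The monadic second-order logic of graphs XIV: uniformly sparse graphs and edge set quantifications. *Theor. Comput. Sci.* 299, 2003.
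10. P. Czerner, R. Guttenberg, M. Helfrich, and J. Esparza. Decision power of weak asynchronous models of distributed computing. *PODC*, 2021. arXiv:2102.11630.
11. Y. Emek and R. Wattenhofer. Stone age distributed computing. *PODC*, 2013.
12. J. Esparza and F. Reiter. A classification of weak asynchronous models of distributed computing. *CONCUR*, 2020. arXiv:2007.03291.
13. A. Kuusisto. Modal logic and distributed message passing automata. *CSL*, 2013.
14. M. Otto. Bisimulation-invariant PTIME and higher-dimensional $\mu$-calculus. *Theor. Comput. Sci.* 224, 1999.
15. F. T. Principato, J. Esparza, and P. Czerner. Undecidability of the emptiness problem for weak models of distributed computing. *SAND*, 2025. arXiv:2504.07339.
16. F. Reiter. Asynchronous distributed automata: a characterization of the modal mu-fragment. *ICALP*, 2017.
17. R. Vacus and I. Ziccardi. Minimalist leader election under weak communication. arXiv:2502.12697, 2025.

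## A Appendix

### A.1 Proofs of Section 3

**Proof of Lemma 4.** Let $M$ be the machine with coins. Let $M'$ perform each step of $M$ in two steps. The first records a coin, and the second applies the transition of $M$ with the conjunction of both coins. Every run of $M'$ yields a run of $M$. Since $|V|\ge2$, every subset of $V$ is the intersection of two nonempty subsets. So every step of $M$ can be performed by $M'$ using nonempty coin sets.

In the automaton, each node stores its previous and current $M'$-states, and the number of steps it has made modulo 3. A selected node waits if some neighbor has made fewer steps. Otherwise it makes its next step, reading the current states of the neighbors that are level with it and the previous states of those that are ahead. Its coin is 1 exactly if no neighbor is ahead. It accepts or rejects according to its current $M$-state.

The step counts of neighbors differ by at most one, so the residues determine who is ahead. The construction preserves the counting bound. For any finite schedule, the states that the nodes have computed belong to one run of $M'$.

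Suppose that $M$ accepts $G$, and take any reachable configuration of the automaton. By repeatedly selecting nodes with the least step count, we can make all counts equal and even. The resulting configuration represents a reachable configuration of $M$.

When all counts are equal, we can produce a step of $M'$ with any nonempty coin set $Z$. First select $Z$, and then select the other nodes one at a time in order of their distance from $Z$. We can therefore follow $M$ to a stably accepting configuration. From then on, every node only holds $M$-states from configurations reachable from that one, and these are accepting.

Rejection is symmetric, and Lemma 1 completes the proof. ∎

**Proof of Lemma 5.** We first regard epochs, times, and phase counts as integers, and fix an infinite run.

**Claim 1.** *The epochs of neighbors differ by at most one. If some node enters epoch $e$, then all do, and neighbors enter it at most one step apart. The roots of an epoch are exactly its nodes without parents.*

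An epoch number grows by at most one per step, and by (R1) a node that is behind a neighbor advances in the next step. This proves the first two statements, using connectivity.

In epoch 0 all nodes are roots and enter simultaneously. In a later epoch, a node entering by (R1) has a neighbor that entered earlier. A node entering by (R3) has none, since (R1) did not apply. □

The parent relation is acyclic. Say that $v$ is *below* $w$ if it is reached from $w$ by zero or more steps from parent to child. By Claim 1, every node is below a root.

**Claim 2.** *The machine needs only finitely many states and counting bound $\beta$.*

A node executes a phase only if all its neighbors are in its epoch and have completed the preceding phase. So the phase counts of neighbors in the same epoch differ by at most one.

It therefore suffices to store the epoch, the current time, and the entry time modulo 3, and the phase count modulo 6. Besides these, a node stores whether it is a root, its latest values of $u,a,b$, and its latest two local states. The multiset $P_{r,v}$ is obtained by adding capped counts and capping again. All other conditions only ask whether a neighbor of some kind exists. □

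Fix an epoch. Its parent relation and its coins determine values $u_r,a_r,b_r,x_r$ for all $r$ through the equations of Section 3, where coins that are never used are fixed arbitrarily. Every value actually computed in the epoch equals the value so defined. Call round $r$ *unanimous* if $u_r$ is the same at all roots.

**Claim 3.** *If round $r$ is unanimous, then $b_r(v)=\bigvee_{w\in V}\mathit{hit}(x_r(w))$ and $a_{r+1}(v)=0$ for all $v$. Otherwise there are roots $\rho_0,\rho_1$ with $a_{r+1}(\rho_i)=1$ and $b_r(\rho_i)=i$.*

For a root $\rho$, the bit $u_r(\rho)$ is the disjunction of $\mathit{hit}(x_r(w))$ over all $w$ below $\rho$. The bit $b_r(v)$ is the disjunction of $u_r$ over all roots that $v$ is below. This gives the first statement.

If the round is not unanimous, then $b_r$ is not constant, so some edge $\{v_0,v_1\}$ has $b_r(v_i)=i$. Both endpoints have $a_{r+1}=1$, and so do all roots above them. Take any root above $v_0$ as $\rho_0$, and a root above $v_1$ with $u_r=1$ as $\rho_1$. □

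**Claim 4.** *There are at most $|V|$ epochs.*

Suppose that epoch $e+1$ is entered. By (R3), its roots are roots of epoch $e$, and some root of epoch $e$ was alarmed. Since $a_0=0$ everywhere, Claim 3 shows that some round of epoch $e$ is not unanimous. Let $r$ be the first such round.

The root $\rho_0$ of Claim 3 is not alarmed before round $r+1$ and cannot pass the up phase of that round. Since $b_r(\rho_0)=0$, it never applies (R3) in epoch $e$. So the nonempty set of roots shrinks strictly from each epoch to the next. □

**Claim 5.** *In the last epoch, every node completes every round, and $x_0,x_1,\dots$ is the computation of the program with choices $z_0,z_1,\dots$.*

Suppose that all nodes complete the phases before a given phase, and that no root is alarmed in those phases. Then all nodes complete the given phase as well. This follows by induction along the parent relation, starting from the childless nodes for an up phase and from the roots for a down phase.

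If there were a first non-unanimous round $r$, all nodes would therefore complete the up phase of round $r+1$. Then $\rho_1$ would apply (R3), which is impossible in the last epoch. So all rounds are unanimous, no root is alarmed, and all phases are completed. By Claim 3, every test receives the correct answer. □

Now suppose that the program accepts $G$, and take any finite run of the machine. By Claims 1 and 4, we can extend it so that all nodes are in an epoch $e$ that is as large as possible among all extensions. Then $e$ is the last epoch of every continuation.

Only finitely many coins of epoch $e$ have been used so far. Complete them to choices for an initial sequence of rounds. These lead the program to a reachable configuration, so we can append choices that lead it to a stably accepting configuration, say $x_s$.

Give each node the prescribed coins when it executes the corresponding down phases. By Claim 5, all nodes eventually compute $x_s$. In every continuation, they then hold only local states from program configurations reachable from $x_s$. The machine has thus reached a stably accepting configuration.

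Rejection is symmetric. Coins are used only by **choose**, which proves the last statement of the lemma. ∎

### A.2 Proofs of Section 4

**Proof of Lemma 9.** Call a set a *block* if it has been pushed and this push has not been undone by step 3. The blocks partition $V\setminus U$. The following invariants hold at the start of each iteration.

- **(I1)** Each block carries one label and is uniform toward every block.
- **(I2)** No edge joins $D$ to $U$.
- **(I3)** $Y\subseteq U$, and $Y\subseteq\Gamma(X_h)$ if $h\ge1$. If $Y=\emptyset$, then $h\ge1$ and $\Gamma(X_h)\cap U=\emptyset$.

They hold initially. Step 1 preserves (I2) by (I3), and step 2 only shrinks $Y$ to a nonempty set. Step 3 returns to an earlier stack and family of blocks, with a candidate that is a nonempty subset of an earlier one.

In step 4, the tests of steps 2 and 3 guarantee (I1) for the new block and the blocks on the stack. By (I2), there are no edges between the new block and the finished blocks, so these are uniform toward each other too. In particular, the stack is always a chain, and Section 4.1 provides the stack operations.

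*Restoring $D$.* Let $D_j$ and $U_j$ be the values of $D$ and $U$ just before the current $X_j$ was pushed. The set $W=U_j\setminus U$ is the union of $X_j$ and all blocks pushed after it. Each of these later blocks lies in the neighborhood of the block that was directly beneath it on the stack, which is also part of $W$. Hence every node of $W$ is connected to $X_j$ within $W$.

By (I2), no edge joins $W\subseteq U_j$ to $D_j$. Therefore $W$ is exactly the set of nodes reachable from $X_j$ within
$$D\cup X_j\cup\dots\cup X_h=D_j\cup W.$$
The program computes $W$ by iterating $\Gamma$, and obtains $D_j=D\setminus W$.

*Termination.* Consider the sequence
$$\bigl(|U_1|,|X_1|,\dots,|U_h|,|X_h|,|U|,|Y|\bigr),$$
padded with $\infty$ to length $2|V|+2$. Every iteration that does not stop decreases it lexicographically:

- Step 1 replaces $|U_h|$ by the smaller number $|U|$.
- Step 2 decreases $|Y|$.
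- Step 3 replaces $|X_j|$ by a smaller number.
- Step 4 replaces the first two padding entries by finite ones.

In each case all earlier entries are unchanged. There are finitely many such sequences, so Explore terminates or aborts. By Lemma 8, it does not abort on a $d$-degenerate graph.

*The result.* On termination, the stack is empty and $D\ne\emptyset$. By (I2) and connectivity, $D=V$. By (I1), the blocks form a $\beta$-stable partition, so each is contained in a $\beta$-class. By Lemma 2, each is also a union of $\beta$-classes. The blocks are therefore the $\beta$-classes, and each was the value of $Y$ at the start of the iteration that pushed it. ∎

### A.3 Proofs of Section 5

**Proof of Lemma 12.** Fix a rooted depth-first spanning tree of $G$. Every edge of $G$ joins a node to one of its ancestors. In this proof, parents, children, and descendants refer to this tree.

Let $h(v)$ be the height of the subtree at $v$. Heights increase strictly toward the root. So the neighbors of $v$ of greater height are ancestors of $v$, their heights are distinct, and the lowest of them is the parent of $v$. All other neighbors are descendants of $v$ and have smaller height.

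For each inner node $z$, choose a child $t(z)$ of height $h(z)-1$. The map $t$ is injective, so Lemma 7 provides a coloring $\kappa$. Put $\pi(z)=\kappa(t(z))$ for inner nodes, and $\pi(z)=\bot$ for leaves.

Define the *type* of $v$, by induction on height, to consist of:

- its label and its height;
- the set of heights of its neighbors of greater height;
- for each type, the number of its children of that type, capped at $\beta$.

For each node and each type, number its children of that type cyclically by $1,\dots,\beta,1,\dots$. Let $s(v)$ be the number of $v$, with $s=1$ at the root. Among siblings of one type, the count of distinct numbers equals the count of siblings capped at $\beta$, and a number is repeated only if all $\beta$ numbers occur.

Put $c=(\kappa,\pi,s)$, which uses at most $K$ colors. Write $u\approx v$ if $u$ and $v$ lie in the same $c$-class. Equivalent nodes have the same label and color, and have neighbors in the same $c$-classes.

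**Claim 1.** *If $u\approx v$, then $h(u)=h(v)$.*

We show by induction that the set $H_j$ of nodes of height $j$ is a union of $c$-classes. The set $H_0$ is given by $\pi=\bot$. A node $z$ outside $H_0\cup\dots\cup H_j$ has exactly one neighbor with $\kappa$-color $\pi(z)$, namely $t(z)$. So $z\in H_{j+1}$ if and only if $z$ has a neighbor in $H_j$ with that color. This condition is invariant under $\approx$. □

**Claim 2.** *If $u\approx v$, then either both are the root or their parents are equivalent. Moreover, every child of $u$ is equivalent to a child of $v$.*

By Claim 1, equivalent nodes see the same heights among their neighbors. The root is the only node of maximum height. If $u$ has a parent $p$, then $v$ has a neighbor $p'\approx p$. Its height is the least height above $h(v)$ among the neighbors of $v$, so $p'$ is the parent of $v$.

If $w$ is a child of $u$, then $v$ has a neighbor $w'\approx w$. The parent of $w'$ is equivalent to $u$, and so has height $h(v)$. The only neighbor of $w'$ with this height is $v$. □

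Call the sequence of types on the path from the root to $v$ the *lineage* of $v$.

**Claim 3.** *Equivalent nodes have the same lineage.*

By Claim 2, it suffices to show that they have the same type. We use induction on height. Let $u\approx v$. They agree on their label, their height, and the heights of their neighbors. By Claim 2 and the induction hypothesis, their children exhibit the same pairs of a type and a number $s$. These pairs determine the capped number of children of each type. □

**Claim 4.** *Let $\sigma$ extend the lineage of $x$. The number of nodes with lineage $\sigma$ in the subtree of $x$, capped at $\beta$, depends only on $\sigma$ and the lineage of $x$. Furthermore, the partition by lineage is $\beta$-stable.*

For the first statement, use induction on the difference in length. If the difference is zero, the number is 1. Otherwise it is a sum over the children of $x$ whose type is the next entry of $\sigma$. By induction, all summands have the same capped value, and the capped number of summands is part of the type of $x$. These two values determine the capped sum.

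For the second statement, consider the neighbors of $x$ with an arbitrary lineage $\sigma$.

- If $\sigma$ is a proper prefix of the lineage of $x$, the only candidate is one ancestor of $x$. The type of $x$ records whether this ancestor is a neighbor.
- If $\sigma$ properly extends the lineage of $x$, the candidates are the descendants of $x$ with lineage $\sigma$. All of them are neighbors of $x$ if the last type of $\sigma$ lists $h(x)$, and none is otherwise. The first statement applies.
- In all other cases, there are no such neighbors. □

**Claim 5.** *If $v$ has distinct neighbors $u\approx u'$, then it has $\beta$ pairwise inequivalent neighbors with the lineage of $u$.*

The nodes $u$ and $u'$ have the same height, so both are descendants of $v$. By Claim 3, they have the same depth. Their lowest common ancestor $z$ is $v$ or a descendant of $v$. Let $w\neq w'$ be the children of $z$ whose subtrees contain $u$ and $u'$.

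Repeated use of Claim 2 gives $w\approx w'$. These siblings thus have the same type and the same number. Hence $z$ has children $w_1,\dots,w_\beta$ of that type with $s(w_i)=i$.

By Claim 4, the subtree of each $w_i$ contains a node $u_i$ with the lineage of $u$. The type of $u_i$ lists $h(v)$, and $v$ is its ancestor of that height, so $u_i$ is a neighbor of $v$. If $u_i\approx u_j$, then Claim 2 gives $w_i\approx w_j$, and hence $i=j$. □

It remains to show that $c$ is faithful. Assume inductively that the $c$-run and the synchronous run are in the same configuration. By Claim 4 and Lemma 2, nodes with the same lineage have the same state.

Fix a node $v$ and a state $q$. If the neighbors of $v$ in state $q$ are pairwise inequivalent, the class count equals the neighbor count. Otherwise, Claim 5 shows that both counts are at least $\beta$. The capped counts therefore agree, and the two runs have the same next configuration. ∎
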